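\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\POut}{\mathrm{POut}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Z}{\mathbb{Z}}

\title{Rigid chunks and type VF for all large-type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the outer automorphism group of every large-type Artin group is of type VF. More generally, this holds for every two-dimensional Artin group whose defining graph has no 4-cycle with all labels 2. We also prove Jones's conjecture that connected large-type Artin groups have rigid chunks.

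The main step compares a homologically minimal cycle of the defining graph with its image in the Deligne complex, using the Gauss--Bonnet formula.
\end{abstract}

\noindent 2020 \textit{Mathematics subject classification.} 20E08, 20F28, 20F36, 20F65.

\noindent \textit{Key words.} Artin groups, outer automorphisms, Deligne complex, finiteness properties.

\section{Introduction}

A \emph{defining graph} is a finite simplicial graph $\Gamma$ whose edges $e=\{s,t\}$ carry integer labels $m_e\geq 2$. It determines the Artin group
$$A_\Gamma=\langle V(\Gamma)\mid \underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}\ \text{ for each edge } e=\{s,t\}\rangle .$$
We call $\Gamma$ and $A_\Gamma$ \emph{large-type} if no label is 2, and \emph{two-dimensional} if the reciprocals of the labels of each triangle sum to at most 1. A \emph{right-angled square} is a 4-cycle with all labels 2. Large-type graphs are two-dimensional and have no right-angled squares.

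A group is of \emph{type VF} if some finite index subgroup has a finite classifying space. Jones \cite{Jon24} proved that $\Out(A_\Gamma)$ is of type VF when $\Gamma$ is connected and large-type and $A_\Gamma$ has \emph{rigid chunks} (Definition \ref{defRigid}). We remove the first and last hypotheses, and weaken the second.

\begin{theorem}\label{main1}(Theorem \ref{VF})
Let $\Gamma$ be a two-dimensional defining graph with no right-angled square. Then $\Out(A_\Gamma)$ is of type VF. In particular, this holds for every large-type Artin group.
\end{theorem}

The theorem also covers all two-dimensional Artin groups of hyperbolic type. To our knowledge, even finite generation of $\Out(A_\Gamma)$ was open for general large-type graphs.

Jones conjectured that the hypothesis on chunks is automatic \cite[Conjecture 1.2]{Jon24}. We prove this too.

\begin{theorem}\label{main2}(Corollary \ref{conjecture})
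Every connected large-type Artin group has rigid chunks.
\end{theorem}

In fact we determine the restriction of an isomorphism to each chunk with at least three vertices. When there is only one chunk this gives the whole automorphism group.

\begin{corollary}\label{twistless}
Let $\Gamma$ be connected and large-type, with at least three vertices and no separating vertex or edge. Then $\Aut(A_\Gamma)$ is generated by the inner automorphisms, the label-preserving automorphisms of $\Gamma$, and the automorphism inverting every generator. In particular $\Out(A_\Gamma)$ is finite.
\end{corollary}

Theorem \ref{main2} also makes the results of \cite{Jon26} unconditional. These include a formula for the virtual cohomological dimension of $\Out(A_\Gamma)$ in the connected large-type case, and the Tits alternative for $\Out(A_\Gamma)$.

We do not treat right-angled squares. They allow automorphisms that carry a cycle out of every fundamental domain, as in $F_2\times F_2$, and we leave open whether Theorem \ref{main1} holds for all two-dimensional Artin groups.

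\subsection{Historical Context}

Type VF was established for $\Out(F_n)$ by Culler and Vogtmann \cite{CV86}, and for outer automorphism groups of all right-angled Artin groups by Day and Wade \cite{DW19}.

In large type, Crisp \cite{Cri05} found generators for the automorphism group when $\Gamma$ is connected and triangle-free. Vaskou solved the isomorphism problem, classifying along the way the dihedral Artin subgroups of two-dimensional Artin groups \cite{Vas23}. The conclusion of Corollary \ref{twistless} was then obtained by Vaskou for complete graphs \cite{Vas25}, by Huang, Osajda and Vaskou for graphs with a twistless hierarchy terminating in twistless stars \cite{HOV24}, and by Blufstein, Martin and Vaskou when all labels are at least 6 \cite{BMV24}.

Jones \cite{Jon24} handled separating vertices and edges by means of a deformation space, assuming rigid chunks. The recent paper \cite{Jon26} still records that assumption as a conjecture, known for triangle-free graphs and for labels at least 6.

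\subsection{Our methods}

An isomorphism sends a cycle of $\Gamma$ to a cycle of standard trees in the Deligne complex. One would like this image to lie in a single fundamental domain. In \cite{BMV24} such a statement is proved for cycles of standard trees by a curvature argument that needs large labels.

We prove it only for the cycles that are needed. Give each cycle a weight, and call it \emph{taut} if it is not a sum of lighter cycles in homology. By Gauss--Bonnet, a cycle of standard trees of positive weight either lies in a fundamental domain or is a sum of strictly lighter cycles. The second alternative is invariant under isomorphisms, so it fails for the image of a taut cycle. Euclidean triangles, which have weight zero, need a separate argument. A cocycle argument then passes from taut cycles to chunks.

The graph $\Theta$ that we use, and the idea of recognising fundamental domains through extremal cycles in it, come from Crisp \cite{Cri05}; see also \cite{HOV24}, and \cite{BKS08} in the right-angled case. Disc diagrams for cycles of standard trees are used in \cite{Vas25,BMV24}. Our taut cycles are a weighted homological version of Bowditch's taut loops \cite{Bow98}, and another label-dependent length for cycles appears in \cite{Sar26}.

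For connected large-type graphs, Theorem \ref{main1} follows from Theorem \ref{main2} and \cite{Jon24}. We give a different deduction, which allows labels equal to 2. It filters a finite index subgroup of $\Out(A_\Gamma)$ by free abelian groups and relative outer automorphism groups of free groups. It follows the pattern of Levitt's analysis of graphs of groups \cite{Lev05}, applied to the splitting along separating vertices studied in \cite{JMS25,Jon26}.

\section{Preliminaries}

Section \ref{secArtin} collects algebraic facts, Section \ref{secDeligne} describes the Deligne complex, and Section \ref{secVF} concerns finiteness properties. We write $\iota_g$ for $x\mapsto gxg^{-1}$, $Z_G(x)$ for a centraliser and $Z(G)$ for a centre. An automorphism of $G$ is \emph{a conjugation on} $H\leq G$ if it agrees on $H$ with some $\iota_g$, $g\in G$.

\subsection{Artin groups}\label{secArtin}

Write $A=A_\Gamma$, and let $A_\Lambda$ be the subgroup generated by the vertices of a subgraph $\Lambda$. For induced subgraphs, $A_\Lambda$ is the Artin group of $\Lambda$ and $A_\Lambda\cap A_{\Lambda'}=A_{\Lambda\cap\Lambda'}$ \cite{vdL83}. The conjugates of the groups $A_e$, for $e$ an edge, are the \emph{dihedral parabolic subgroups}. A \emph{reflection} is a conjugate of a standard generator. The homomorphism $\hgt:A\to\Z$ sends every generator to 1. Two generators are conjugate exactly when a path of odd-labelled edges joins them.

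\begin{lemma}\label{dihedral}\cite[Section 2]{Cri05}, \cite{GHMR00}, \cite[Section 2.1]{Jon24}
Let $e=\{s,t\}$ have label $m$. Put $z_e=(st)^m$ if $m$ is odd and $z_e=(st)^{m/2}$ if $m$ is even.
\begin{enumerate}
\item For $k\neq0$ the centraliser of $s^k$ in $A_e$ is $\langle s,z_e\rangle\cong\Z^2$.
\item If $m\geq3$ then $Z(A_e)=\langle z_e\rangle$, and $A_e/Z(A_e)$ is $\Z/2*\Z/m$ for $m$ odd and $\Z*\Z/(m/2)$ for $m$ even. In particular $A_e$ determines $m$, and non-central elements have abelian centralisers.
\item If $m\geq3$ then $\Out(A_e)$ is virtually cyclic, and the stabiliser in it of the conjugacy class of $\langle s\rangle$ is finite.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{vaskou}
\begin{enumerate}
\item \cite[Theorem D]{Vas23} A two-dimensional Artin group has finitely many subgroups $H_1,\dots,H_n$, each isomorphic to the Artin group of an edge, such that every subgroup isomorphic to the Artin group of an edge with label at least 3 is conjugate into some $H_j$.
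\item \cite[Section 4]{Vas23} An isomorphism between large-type Artin groups induces a bijection between their dihedral parabolic subgroups.
\item \cite{MV24}, \cite[Theorem A]{Vas23} If $\Gamma$ is connected and large-type and $A_{\Gamma'}\cong A_\Gamma$, then $\Gamma'$ is connected and large-type, with as many vertices as $\Gamma$.
\end{enumerate}
\end{theorem}

A vertex or edge of a connected graph is \emph{separating} if deleting its vertices disconnects the graph. A \emph{block} is a maximal connected induced subgraph with no separating vertex. A \emph{chunk} is a maximal connected induced subgraph with no separating vertex or edge.

\begin{definition}\label{defRigid}\cite{Jon24}
For $\Gamma$ connected, $A_\Gamma$ has \emph{rigid chunks} if the following hold for every chunk $\Lambda$.
\begin{enumerate}
\item Every isomorphism $A_\Gamma\to A_{\Gamma'}$ maps $A_\Lambda$ onto a conjugate of $A_{\Lambda'}$, for some chunk $\Lambda'$ of $\Gamma'$.
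\item $\Out(A_\Lambda)$ is finite, or $\Lambda$ is an even edge.
\end{enumerate}
\end{definition}

\subsection{The Deligne complex}\label{secDeligne}

\emph{Standing assumption.} Except in Theorem \ref{VF} and Sections \ref{secVF} and \ref{secFree}, or where stated otherwise, defining graphs are connected and two-dimensional, with no right-angled square, at least three vertices, and some label at least 3.

The \emph{Deligne complex} $D$ is the geometric realisation of the poset of cosets $g\{1\}$, $g\langle s\rangle$ and $gA_e$. These are the vertices of \emph{type} 0, 1 and 2. We write the last two as $gv_s$ and $gv_e$, and give $gv_e$ the label $m(gv_e)=m_e$. Let $E$ be the subgraph spanned by the vertices of types 1 and 2. The star of the vertex $\{1\}$ is a strict fundamental domain, and its translates are \emph{chambers}. It is a cone on the barycentric subdivision of $\Gamma$, so we regard $\Gamma$ both as a subgraph of $E$ and as the quotient $E/A$.

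Each triangle of $D$ is given a Euclidean metric with angle $\pi/2$ at its type 1 vertex and $\pi/2m_e$ at its type 2 vertex $gv_e$. This makes $D$ a CAT(0) space \cite{CD95}. The link of a type 0 vertex is a copy of $\Gamma$ in which the edge $e$ has length $\pi(1-1/m_e)$.

The fixed set $T_x$ of a reflection $x$ is called a \emph{standard tree}.

\begin{lemma}\label{trees}\cite[Section 2]{Cri05}, \cite[Section 4]{MP22}
Let $x$ be a reflection and $k\neq0$.
\begin{enumerate}
\item $T_x$ is a convex subtree of $E$, and is the fixed set of $x^k$. Each edge or type 1 vertex of $E$ lies in exactly one standard tree, and its stabiliser is generated by the corresponding reflection. Distinct standard trees meet in at most one point.
\item The stabiliser of $T_x$ is $Z_A(x)=Z_A(x^k)$. The group $F_x=Z_A(x)/\langle x\rangle$ acts cocompactly on $T_x$. Its stabilisers are infinite cyclic at type 2 vertices and trivial elsewhere, so it is free of finite rank.
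\item If $e\ni s$ is even, then $\langle z_e\rangle$ is transitive on the edges of $T_s$ at $v_e$.
\end{enumerate}
\end{lemma}

We identify $F_x$ with $Z_A(x)\cap\ker\hgt$, so that $Z_A(x)=\langle x\rangle\times F_x$. The following consequences will be used freely. A non-trivial elliptic element either is a power of a reflection or fixes just one point, which has type 2. The only fixed point of $A_e$ is $v_e$. Hence $A_e$ is self-normalising and its centraliser is $Z(A_e)$. For a cycle $C$ of $\Gamma$, the centraliser of $A_C$ lies in $\bigcap_{e\subset C}A_e=1$.

A \emph{leaf} is an edge with an endpoint of valence one, its \emph{tip}. An edge is \emph{essential} unless it is a leaf labelled 2. A generator is \emph{essential} unless it is the tip of an even leaf. We use the same word for the corresponding reflections, standard trees and type 2 vertices. Every essential generator lies on an essential edge, and is conjugate to a generator of valence at least 2. If $s$ is not essential then $T_s$ is the star of one type 2 vertex. So $s$ is essential if and only if $T_s$ has at least two type 2 vertices, if and only if $F_s$ is non-abelian.

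\begin{definition}
An automorphism of $A$ is \emph{pure} if it is a conjugation on $A_e$ for every essential edge $e$. The classes of pure automorphisms form a subgroup $\POut(A)\leq\Out(A)$.
\end{definition}

\subsection{Type VF}\label{secVF}

A group is of \emph{type F} if it has a finite classifying space. Two-dimensional Artin groups are of type F \cite{CD95}. Type F passes to extensions and to finite index subgroups. Suppose a group acts cocompactly on a contractible complex, and each cell stabiliser is of type F and fixes its cell pointwise. Then the group is of type F \cite[Theorem 7.3.4]{Geo08}.

Let $G=G_1*\dots*G_n*F$ be finitely generated, with $F$ free, the $G_i$ non-trivial, $n\geq1$ and $G\neq G_1$. The \emph{Fouxe-Rabinovitch group} $R\leq\Out(G)$ consists of the classes that are conjugations on each $G_i$. Let $R^{[3]}$ be the kernel of its action on $H_1(G;\Z/3)$.

\begin{theorem}\label{spine}\cite[Sections 4 and 5]{GL07}, \cite{Lev05}; see also \cite[Section 5]{DW19}
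The group $R$ acts cocompactly on a contractible simplicial complex. Each simplex is determined by a graph of groups decomposition of $G$, with trivial edge groups and with the $G_i$ as non-trivial vertex groups, together with a chain of collapses. It is fixed pointwise by the group of twists of that decomposition,
$$\mathcal T\cong\prod_i G_i^{n_i}/Z(G_i)\ \leq R .$$
Here $n_i$ is the valence of the vertex carrying $G_i$, and $Z(G_i)$ is embedded diagonally. The stabiliser of the simplex in $R^{[3]}$ is $R^{[3]}\cap\mathcal T$.
\end{theorem}

\begin{corollary}\label{FR}
A finite index subgroup $O\leq R^{[3]}$ is of type F provided that each $O\cap\mathcal T$ is. In particular, $R^{[3]}$ is of type F if the $G_i$ are free.
\end{corollary}

\section{Rigid chunks}

In this section we show that isomorphisms keep taut cycles inside chambers, and deduce Theorem \ref{main2}. A \emph{cycle} is always an embedded closed edge path, and homology has integer coefficients.

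\subsection{Taut cycles}

\begin{definition}
The \emph{weight} of a closed path $c$ in $\Gamma$ with edges $e_1,\dots,e_n$ is
$$w(c)=\sum_{i=1}^n\Big(1-\frac1{m_{e_i}}\Big)-2 .$$
A cycle is \emph{taut} if its class in $H_1(\Gamma)$ is not in the subgroup generated by the cycles of smaller weight. A \emph{Euclidean triangle} is a triangle of weight zero, so with labels $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\end{definition}

Each summand lies in $[\frac12,1)$. This gives three elementary facts.
\begin{itemize}
\item[(W1)] Replacing two or more edges by one edge decreases weight.
\item[(W2)] A closed path that is not a cycle is homologous to a sum of cycles of smaller weight.
\item[(W3)] A non-trivial closed path without backtracking has weight at least 0, with equality only for Euclidean triangles.
\end{itemize}
The absence of right-angled squares is used in (W3).

\begin{lemma}\label{taut}
Taut cycles are induced. Let $\Lambda$ be a block or a chunk with at least three vertices, and let $\mathcal C$ be the set of taut cycles of $\Gamma$ contained in $\Lambda$. Then $\mathcal C$ generates $H_1(\Lambda)$ and covers the edges of $\Lambda$. Any two members of $\mathcal C$ are joined by a chain in $\mathcal C$ whose consecutive terms share an edge.
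\end{lemma}

\begin{proof}
A chord cuts a cycle into two lighter ones by (W1), so taut cycles are induced. They generate $H_1(\Gamma)$, by induction on weight.

Let $\Gamma_0\supsetneq\Lambda$ be a connected induced subgraph whose homology is generated by taut cycles of $\Gamma$ lying in it. By maximality of $\Lambda$, we can write $\Gamma_0=\Gamma_1\cup\Gamma_2$ with $\Gamma_1,\Gamma_2$ proper connected induced subgraphs meeting in a vertex or an edge, and $\Lambda\subset\Gamma_1$. Then $H_1(\Gamma_0)=H_1(\Gamma_1)\oplus H_1(\Gamma_2)$, and each induced cycle lies in $\Gamma_1$ or $\Gamma_2$. So $\Gamma_1$ has the same property as $\Gamma_0$. Starting from $\Gamma$ and iterating, we find that $\mathcal C$ generates $H_1(\Lambda)$.

Let $X$ be the union of the cycles joined by chains to a given member of $\mathcal C$. Each member of $\mathcal C$ lies in $X$ or shares no edge with it. Hence the restriction to $X$ of any 1-cycle of $\Lambda$ is again a 1-cycle, and an embedded cycle with one edge in $X$ lies in $X$. As $\Lambda$ has no separating vertex, any two of its edges lie on a common cycle. So $X=\Lambda$.
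\end{proof}

\subsection{Cycles of standard trees}

Let $\Theta$ be the bipartite graph whose vertices are the standard trees and the type 2 vertices of $D$, with an edge for each inclusion $v\in T$. A cycle $\gamma$ of $\Theta$ is a sequence $T_1,v_1,\dots,T_n,v_n$ with $v_i\in T_i\cap T_{i+1}$ and $n\geq3$. Its \emph{weight} is $w(\gamma)=\sum_i(1-1/m(v_i))-2$. It determines a loop $\hat\gamma$ in $E$, with \emph{corners} $v_i$ and geodesic \emph{sides} $[v_{i-1},v_i]\subset T_i$.

Take disjoint copies of all standard trees and all type 2 vertices, and join each type 2 vertex by a new edge to each of its copies in the trees. Collapsing the new edges gives $E$, and collapsing the trees gives $\Theta$. Both collapses are homotopy equivalences. We thus identify $H_1(\Theta)$ with $H_1(E)$, equivariantly, so that $[\gamma]=[\hat\gamma]$. The quotient $E\to\Gamma$ induces an $A$-invariant map $p:H_1(\Theta)\to H_1(\Gamma)$.

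For $g\in A$ and a cycle $C$ of $\Gamma$, the trees $gT_s$ and vertices $gv_e$ along $C$ form a cycle of $\Theta$. We denote it by $gC$ and call it \emph{standard}. It has weight $w(C)$, and $p[gC]=[C]$. Let $H_{<r}$ and $H_{\leq r}$ be the subgroups of $H_1(\Theta)$ generated by the standard cycles of weight less than $r$ and at most $r$.

A \emph{tile} of a disc diagram over $D$ is the union of the triangles containing a given type 0 vertex.

\begin{proposition}\label{gauss}
Let $\gamma$ be a cycle of $\Theta$ of weight $r$. Then $[\gamma]\in H_{\leq r}$, and one of the following holds.
\begin{itemize}
\item[(a)] $[\gamma]\in H_{<r}$.
\item[(b)] $\gamma$ is standard.
\item[(c)] $r=0$ and $\hat\gamma$ bounds a flat disc diagram, with angle $\pi/m(v_i)$ at each corner $v_i$ and angle $\pi$ at all other boundary points. Its tiles are translates of the cone on a single Euclidean triangle of $\Gamma$, and adjacent tiles share a whole side.
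\end{itemize}
\end{proposition}

\begin{proof}
We induct on the number of corners. Suppose first that $\hat\gamma$ is not embedded. Distinct standard trees share only type 2 vertices, so there are two possibilities.

A corner $v_k$ may lie on a tree $T_i$ with $i\neq k,k+1$. This gives a chord of $\gamma$, which cuts it into two cycles, each missing a corner of $\gamma$. Otherwise, a type 2 vertex $v$ that is not a corner lies on two trees $T_i,T_j$, which cannot be consecutive. The path $T_i,v,T_j$ then cuts $\gamma$ into two cycles, each of which gains one corner and loses at least two. In both cases the two cycles have fewer corners and smaller weight than $\gamma$. By induction (a) holds.

Now suppose that $\hat\gamma$ is embedded, and let $M\to D$ be a reduced disc diagram for it, with the pulled back metric. Then $M$ is a disc, and links of vertices of $M$ are immersed in links of $D$. Every triangle has exactly one type 0 vertex, which is interior to $M$. So the tiles partition the triangles. The boundary of a tile $P$ maps to $g_Pc_P$, where $g_P\in A$ and $c_P$ is a closed path in $\Gamma$ without backtracking. Orienting the tiles coherently,
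\begin{equation}\label{sum}
[\gamma]=\sum_P[g_Pc_P].
\end{equation}

The curvature of a vertex of $M$ with total angle $\theta$ is $2\pi-\theta$ in the interior and $\pi-\theta$ on the boundary. The curvatures sum to $2\pi$. The centre of $P$ has curvature $-\pi w(c_P)$. The other interior vertices have curvature at most 0, because $D$ is CAT(0). So do the boundary vertices other than corners, because the sides are geodesics. At least two triangles meet at the corner $v_i$, so its curvature is at most $\pi(1-1/m(v_i))$. Therefore
\begin{equation}\label{ineq}
\sum_P w(c_P)\leq r .
\end{equation}
All terms are non-negative by (W3). By \eqref{sum} and (W2) we get $[\gamma]\in H_{\leq r}$, and (a) holds unless some tile $P$ has $w(c_P)=r$.

Assume there is such a tile. Then all other tiles have weight zero, and all the curvature bounds above are equalities. So a type 1 vertex on $\partial M$ lies in exactly two triangles, and both of its edges over $E$ are in $\partial M$. An interior type 1 vertex lies in exactly four triangles. These belong to two distinct tiles $Q,Q'$, and the paths $c_Q,c_{Q'}$ have two consecutive edges in common.

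If $P$ has no type 1 vertex interior to $M$, then $P=M$ and $\hat\gamma=g_Pc_P$. This gives (b). Otherwise $c_P$ has two consecutive edges in common with a Euclidean triangle $c_Q$. Replace them by the third edge of $c_Q$. This writes $[c_P]$ as $[c']\pm[c_Q]$, where $w(c')<r$ by (W1). If $r>0$, then every term of \eqref{sum} lies in $H_{<r}$, and (a) holds. If $r=0$, then every $c_Q$ is a Euclidean triangle. Adjacent tiles give the same triangle, since two edges determine it. This gives (c).
\end{proof}

\subsection{Images of taut cycles}

Call an isomorphism $\varphi:A=A_\Gamma\to A'=A_{\Gamma'}$ \emph{admissible} if both graphs are large-type, or if $\Gamma=\Gamma'$ and $\varphi$ is pure. Primes will denote objects attached to $\Gamma'$. Let $\Theta^\circ\subset\Theta$ be the subgraph spanned by the essential trees and essential type 2 vertices. It contains every standard cycle.

\begin{lemma}\label{Phi}
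An admissible isomorphism $\varphi$ induces a $\varphi$-equivariant isomorphism $\Phi:\Theta^\circ\to\Theta'^\circ$ preserving types and labels. If $\Phi(T_x)=T_y$ then $\varphi(x)=y^{\pm1}$.
\end{lemma}

\begin{proof}
Identify $T_x$ with $\langle x\rangle$, and a type 2 vertex with its stabiliser. Adjacency becomes inclusion, and labels are determined by stabilisers. So it suffices to show that $\varphi$ matches up these subgroups. For pure automorphisms this is immediate.

In the large-type case, $\varphi$ matches up the dihedral parabolic subgroups by Theorem \ref{vaskou}(2). The intersection of the stabilisers of two distinct type 2 vertices fixes the geodesic between them. It is therefore $\langle x\rangle$ if both lie in $T_x$, and is trivial if they lie in no common standard tree. So the groups $\langle x\rangle$ with $x$ essential are exactly the non-trivial intersections of two distinct dihedral parabolic subgroups.
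\end{proof}

\begin{theorem}\label{cycles}
If $\varphi$ is admissible and $C$ is a taut cycle of $\Gamma$, then $\Phi(C)$ is standard. Thus there are $g_C\in A'$ and a label-preserving embedding $\sigma_C:C\to\Gamma'$ such that, for all edges $e$ and vertices $s$ of $C$,
$$\Phi(v_e)=g_Cv_{\sigma_C(e)},\qquad \varphi(s)=g_C\,\sigma_C(s)^{\pm1}g_C^{-1}.$$
If $\varphi$ is pure, then it agrees with $\iota_{g_C}$ on $A_C$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{gauss} to $\gamma=\Phi(C)$, which has weight $r=w(C)$. Suppose (a) holds. Applying $\Phi^{-1}$ writes $[C]\in H_1(\Theta)$ as a sum of cycles of $\Theta$ of weight less than $r$. By Proposition \ref{gauss} again, $[C]\in H_{<r}$. Applying $p$ contradicts tautness.

Suppose (c) holds. Then $C$ is a Euclidean triangle, and the diagram $M$ is isometric to a triangle in the plane. Its tiles are planar triangles, all lying over one Euclidean triangle $C'$ of $\Gamma'$. The three corners lie in different $A'$-orbits, by equivariance. So they lie over the three different edges of $C'$, and $C'$ has the same labels as $C$. We show that $M$ is a single tile.

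\emph{Labels $(3,3,3)$.} Here $M$ is an equilateral triangle cut into $N^2$ equilateral tiles, for some $N\geq1$. Adjacent tiles run around $C'$ in opposite directions. There are $N(N+1)/2$ tiles of one orientation and $N(N-1)/2$ of the other. By equivariance, the class $\lambda=p\,\Phi^{-1}[gC']\in H_1(\Gamma)$ does not depend on $g\in A'$. Applying $p\,\Phi^{-1}$ to \eqref{sum} gives $[C]=\pm N\lambda$. The class of a cycle is primitive, so $N=1$.

\emph{Labels $(2,4,4)$ or $(2,3,6)$.} Here $\varphi$ is pure, so $\Phi$ preserves each orbit and $C'=C$. Let $s$ be a vertex of $C$ whose two edges $e_1,e_2$ in $C$ are even. After composing with an inner automorphism, $\varphi$ is the identity on $A_{e_1}$. It then induces an automorphism $\bar\varphi$ of $F_s$.

Let $Z_i\cong\Z$ be the stabiliser of $v_{e_i}$ in $F_s$. The segment $I=[v_{e_1},v_{e_2}]$ of $T_s$ embeds in $T_s/F_s$, so $H=\langle Z_1,Z_2\rangle=Z_1*Z_2$ is a free factor of $F_s$. The side $[v_{e_1},\Phi(v_{e_2})]$ of $M$ lies in $T_s$ and projects into $C$. Applying Lemma \ref{trees}(3) at its successive type 2 vertices shows that it lies in $H\cdot I$. So $\Phi(v_{e_2})=hv_{e_2}$ for some $h\in H$, and
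$$\bar\varphi(H)=\langle Z_1,hZ_2h^{-1}\rangle\leq H .$$
This is a rank two free factor of $F_s$, hence of $H$, so it equals $H$. Normal forms in $Z_1*Z_2$ now force $h\in Z_1Z_2$. Thus the side is a translate of $I$, and is a side of one tile. This tile has the same angles as $M$ at both ends of the side, so it is all of $M$.

Hence $\Phi(C)$ is standard. If $\varphi$ is pure, then $\sigma_C$ fixes each edge, so it is the identity. The signs are positive because $\varphi(s)$ is conjugate to $s$.
\end{proof}

\subsection{From cycles to chunks}

\begin{theorem}\label{chunks}
Let $\varphi:A_\Gamma\to A_{\Gamma'}$ be an isomorphism of connected large-type Artin groups, and let $\Lambda$ be a chunk of $\Gamma$ with at least three vertices. There are $g\in A_{\Gamma'}$, a sign $\epsilon$, and a label-preserving isomorphism $\sigma$ from $\Lambda$ onto a chunk of $\Gamma'$, such that $\varphi(s)=g\sigma(s)^\epsilon g^{-1}$ for every vertex $s$ of $\Lambda$.
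\end{theorem}

\begin{proof}
Let $\mathcal C$ be the set of taut cycles in $\Lambda$. The main point is that $g_C$ does not depend on $C\in\mathcal C$. By Lemma \ref{taut}, it suffices to compare cycles through a given edge $e=\{a,b\}$.

Put $q=\Phi(v_e)$, $T_x=\Phi(T_a)$ and $T_y=\Phi(T_b)$. Call $g\in A'$ \emph{adapted} if there is an edge $\{s,t\}$ of $\Gamma'$ with $x=gsg^{-1}$ and $y=gtg^{-1}$. The chamber of $g$ then contains exactly one edge of $T_x$ at $q$, namely $[q,gv_s]$, and this edge determines $g$. Indeed, another adapted element with the same edge has the form $gs^k$. Then $s^k$ commutes with $t$, so $k=0$ by Lemma \ref{dihedral}(1). The same holds for $T_y$.

Let $\mathcal E$ be the set of edges of $\Lambda$ with exactly one endpoint in $\{a,b\}$. For $d\in\mathcal E$, the vertex $\Phi(v_d)\neq q$ lies in $T_x$ or $T_y$, according as $a\in d$ or $b\in d$. Consider the first edge of the geodesic from $q$ to $\Phi(v_d)$. If it lies in the chamber of an adapted element, let $f(d)$ be that element. Otherwise let $f(d)$ be this first edge itself.

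Each $C\in\mathcal C$ is induced, so it contains either no edges of $\mathcal E$ or exactly two, say $d$ and $d'$. We claim that $f(d)=f(d')$. If $C$ contains $e$, then $g_C$ is adapted and $f(d)=f(d')=g_C$. Otherwise $C$ contains just one of $a,b$, say $a$. Then $\Phi(v_d)$ and $\Phi(v_{d'})$ are adjacent to the same type 1 vertex of $T_x$. So they lie in the same component of $T_x\setminus\{q\}$, and again $f(d)=f(d')$.

Orient the edges of $\mathcal E$ away from $e$. For a value $\xi$ of $f$, consider the 1-cochain on $\Lambda$ equal to 1 on $f^{-1}(\xi)$ and 0 elsewhere. By the claim it vanishes on $\mathcal C$, hence on $H_1(\Lambda)$. As $e$ does not separate $\Lambda$, any two edges of $\mathcal E$ lie on a closed path that crosses each of them once and no other edge of $\mathcal E$. So $f$ is constant. Its value is $g_C$ for every $C\in\mathcal C$ through $e$, as required.

Let $g$ be the common value of the $g_C$. The maps $\sigma_C$ combine to a label-preserving embedding $\sigma:\Lambda\to\Gamma'$ with $\varphi(s)=g\sigma(s)^{\epsilon_s}g^{-1}$. Its image is induced, since two generators are non-adjacent exactly when they generate a free group. For an edge $e=\{s,t\}$ of $\Lambda$, the element $\varphi(z_e)$ generates the centre of a dihedral parabolic subgroup, so it has non-zero height. As $z_e$ is a power of $st$, this forces $\epsilon_s=\epsilon_t$. So the sign is constant.

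Finally, $\sigma(\Lambda)$ lies in a chunk $\Lambda'$ of $\Gamma'$. The same argument for $\varphi^{-1}$ gives an embedding $\sigma'$ of $\Lambda'$ onto an induced subgraph of $\Gamma$. Since edges correspond to orbits of type 2 vertices, $\sigma'\sigma$ fixes each edge of $\Lambda$. So $\Lambda\subset\sigma'(\Lambda')$, with equality by maximality of $\Lambda$. Hence $\sigma(\Lambda)=\Lambda'$.
\end{proof}

Corollary \ref{twistless} is the case $\Lambda=\Gamma=\Gamma'$.

\begin{corollary}\label{conjecture}
Every connected large-type Artin group has rigid chunks.
\end{corollary}

\begin{proof}
Condition (2) of Definition \ref{defRigid} follows from Corollary \ref{twistless} and the finiteness of $\Out(A_e)$ for $e$ odd \cite{GHMR00}. For condition (1), Theorem \ref{vaskou}(3) shows that $\Gamma'$ is connected and large-type with the same number of vertices as $\Gamma$. If this number is at most two, there is nothing to prove.

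Otherwise Theorem \ref{chunks} handles the chunks with at least three vertices. The other chunks are the edges not contained in such a chunk. By Theorem \ref{vaskou}(2), the isomorphism induces a bijection between the edges of $\Gamma$ and those of $\Gamma'$. Applying Theorem \ref{chunks} to the isomorphism and its inverse shows that this bijection matches up the single-edge chunks.
\end{proof}

\section{Type VF for outer automorphism groups}

We first deduce the main theorem from results proved in the four subsections below.

\begin{theorem}\label{VF}
Let $\Gamma$ be any two-dimensional defining graph with no right-angled square. Then $\Out(A_\Gamma)$ is of type VF.
\end{theorem}

\begin{proof}
By Proposition \ref{free} we may assume that $\Gamma$ is connected. Right-angled Artin groups are covered by \cite{DW19}, and single edges with label at least 3 by Lemma \ref{dihedral}(3). So we may impose the standing assumption. By Lemma \ref{reglue} we may also assume that distinct separating vertices are not conjugate.

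Section \ref{secCut} defines a homomorphism $\rho_a:\POut(A)\to\Out(F_a)$ for each separating vertex $a$. Let $O\leq\POut(A)$ be the subgroup acting trivially on every $H_1(F_a;\Z/3)$. It has finite index in $\Out(A)$, by Proposition \ref{pure}.

Proposition \ref{tau} gives a normal subgroup $K$ of $\POut(A)$ such that $O/(O\cap K)$ is free abelian of finite rank. By Proposition \ref{kernel} there is an exact sequence
$$1\to L\to O\cap K\to\prod_aR_a^{[3]}\to1,$$
where $L$ is of type F and each $R_a$ is a Fouxe-Rabinovitch group with free factors. Each $R_a^{[3]}$ is of type F by Corollary \ref{FR}. Hence so is $O$.
\end{proof}

\subsection{A finite index subgroup}

\begin{proposition}\label{pure}
$\POut(A)$ has finite index in $\Out(A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: edges with label at least 3.} Let $m_e\geq3$, and let $H\geq A_e$ be a subgroup with a non-trivial central element $z$. Then $z\in Z(A_e)$, so $z$ fixes only $v_e$, by Lemma \ref{dihedral}(1). Thus $H=A_e$. By Theorem \ref{vaskou}(1), every automorphic image of $A_e$ is therefore conjugate to one of the finitely many groups $H_j$. So some finite index subgroup $O_1\leq\Out(A)$ fixes the conjugacy class of every such $A_e$.

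\emph{Step 2: essential generators have elliptic images.} Let $[\varphi]\in O_1$, let $s$ be an essential generator, and put $g=\varphi(s)$. If $s$ lies on an edge with label at least 3, then $g$ is elliptic by Step 1.

Otherwise $s$ belongs to the set $S$ of vertices all of whose edges are labelled 2. For $u\in S$, let $\chi_u:A\to\Z$ send $u$ to 1 and the other generators to 0. By Step 1, $\chi_s\varphi^{-1}$ vanishes on all generators outside $S$, so it is a combination of the $\chi_u$. Hence $\chi_u(g)\neq0$ for some $u\in S$. By two-dimensionality $u$ lies in no triangle, so its neighbours generate a free group $A_{\lk(u)}$. By Lemma \ref{trees}, $Z_A(u)=\langle u\rangle\times A_{\lk(u)}$.

View $A$ as an HNN extension over $A_{\lk(u)}$ with stable letter $u$. Then $g$ is hyperbolic in the Bass--Serre tree, and $Z_A(g)\cong\Z\times F_s$ acts on its axis by translations. So the commutator subgroup $N$ of $Z_A(g)$, which is non-abelian and free, fixes the axis pointwise. After conjugating $g$, we have $N\leq A_{\lk(u)}$. By Lemma \ref{trees}(2), some element of $N$ translates along a line $\ell\subset T_u$. The line $g\ell$ is another axis of this element in $D$.

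Suppose $g\ell\neq\ell$. Then the two lines bound a flat strip \cite[II.2.13, II.6.8]{BH99}. Its boundary lies in $E$, so it is a union of triangles of $D$. Choose one with an edge in $\ell$. Its type 0 vertex is interior to the strip, so the link of this vertex contains a cycle of length $2\pi$ through $u$. This is a cycle of weight zero in $\Gamma$, hence a triangle through $u$, which is impossible.

So $g\ell=\ell$, and $g$ preserves $T_u$. Thus $g\in\langle u\rangle\times A_{\lk(u)}$. As $g$ centralises $N$, it is a power of $u$, and is elliptic.

\emph{Step 3: they map to reflections or their inverses.} Suppose $g$ fixes only a type 2 vertex. Then the non-abelian group $Z_A(g)$ lies in its stabiliser, and equals it by Lemma \ref{dihedral}(2). But that stabiliser has torsion modulo its centre, whereas $Z_A(s)$ does not. So $g=x^k$ for a reflection $x$. The centre of $Z_A(g)=Z_A(x)$ is both $\langle g\rangle$ and $\langle x\rangle$, so $k=\pm1$.

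\emph{Step 4: essential edges labelled 2.} Both endpoints of such an edge $e$ are essential. So $\varphi(A_e)=\langle x,y\rangle$ for distinct commuting reflections $x,y$. The elliptic element $y$ preserves the convex set $T_x$, so it fixes a point there. Thus $T_x$ and $T_y$ meet at a type 2 vertex $v$. Suppose $m(v)\geq3$, and let $z$ generate the centre of its stabiliser. Lemma \ref{dihedral}(1) gives $\langle x,z\rangle=\langle y,z\rangle$, so $y=x^{\pm1}z^l$. Since $|\hgt(z)|\geq4$, this forces $y=x$, a contradiction. So $m(v)=2$ and $\varphi(A_e)$ is the stabiliser of $v$.

There are finitely many orbits of type 2 vertices. So a finite index subgroup $O_2\leq O_1$ fixes the conjugacy class of $A_e$ for every essential edge $e$. As $A_e$ is self-normalising, restriction defines a homomorphism $O_2\to\Out(A_e)$. By Step 3, its image sends the conjugacy class of each essential endpoint of $e$ into a finite set of classes. Both endpoints are essential if $m_e=2$, and at least one is in general. So the image is finite, using Lemma \ref{dihedral}(3) when $m_e\geq3$. The intersection of the kernels consists of pure classes.
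\end{proof}

\subsection{Blocks}

Let $\mathcal B$ be the set of blocks of $\Gamma$ other than leaves labelled 2. Let $K\leq\POut(A)$ consist of the classes that are conjugations on $A_B$ for every $B\in\mathcal B$.

We will use the following computation twice. Let $\varphi$ act on subgroups $H,H'$ as $\iota_g,\iota_{g'}$, and let $\psi$ act on them as $\iota_h,\iota_{h'}$, where $h^{-1}h'\in H$. Then $\varphi\psi$ acts on them as conjugation by $\varphi(h)g$ and $\varphi(h')g'$, and
\begin{equation}\label{cocycle}
(\varphi(h)g)^{-1}\,\varphi(h')g'=(h^{-1}h')(g^{-1}g').
\end{equation}

\begin{proposition}\label{tau}
$K$ is the kernel of a homomorphism from $\POut(A)$ to a free abelian group of finite rank.
\end{proposition}

\begin{proof}
Let $\varphi$ be pure and let $C$ be taut. By Theorem \ref{cycles}, $\varphi$ acts on $A_C$ as $\iota_{g_C}$. The element $g_C$ is unique, since $A_C$ has trivial centraliser. If taut cycles $C,C'$ share an edge $e$, then $g_C^{-1}g_{C'}$ centralises $A_e$, so it lies in the free abelian group $Z(A_e)$. It depends only on $[\varphi]$. By \eqref{cocycle} we obtain a homomorphism
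$$\POut(A)\to\prod_{(C,C',e)}Z(A_e),\qquad[\varphi]\mapsto(g_C^{-1}g_{C'}).$$
By Lemma \ref{taut}, $[\varphi]$ is in its kernel exactly when $\varphi$ is a conjugation on every block with at least three vertices. The other members of $\mathcal B$ are essential edges, on which $\varphi$ is a conjugation by purity.
\end{proof}

If $\Gamma$ has no separating vertex then $K$ is trivial, so $\Out(A)$ is virtually free abelian of finite rank.

\subsection{Separating vertices}\label{secCut}

\begin{lemma}\label{reglue}
$A$ has a defining graph, satisfying the standing assumption, in which distinct separating vertices are not conjugate.
\end{lemma}

\begin{proof}
Suppose an odd path joins distinct separating vertices $a$ and $a'$. Let $\Gamma_1$ be spanned by $a$ and the component of $\Gamma\setminus a$ containing $a'$. Let $\Gamma_2$ be spanned by $a$ and the other components. Then $A=A_{\Gamma_1}*_{\langle a\rangle}A_{\Gamma_2}$, and $a$ is conjugate to $a'$ in $A_{\Gamma_1}$. So attaching $\Gamma_2$ at $a'$ instead of $a$ gives another defining graph for $A$. It has the same blocks and fewer separating vertices. Repeat.
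\end{proof}

Fix such a graph, and let $a$ be a separating vertex. The group $A$ is the fundamental group of a tree of groups, with a vertex for each block and each separating vertex, and with edge groups generated by the separating vertices. In the Bass--Serre tree, the edges fixed by $a$ are exactly the $Z_A(a)$-translates of the edges at the vertex $\langle a\rangle$. This is because $a$ is conjugate to no other separating vertex, and to no other power of itself. The action of $Z_A(a)$ on this subtree shows that it is the amalgam over $\langle a\rangle$ of the groups $Z_A(a)\cap A_B$, for $B$ a block containing $a$. Therefore
$$F_a=\mathop{\ast}_{B\ni a}F_{a,B},\qquad\text{where }F_{a,B}=F_a\cap A_B\neq1 .$$
There are at least two factors, and at least one has $B\in\mathcal B$. Let $R_a\leq\Out(F_a)$ be the Fouxe-Rabinovitch group relative to the factors $F_{a,B}$ with $B\in\mathcal B$.

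A pure class has a representative fixing $a$, unique up to conjugation by $Z_A(a)$. Its action on $Z_A(a)/\langle a\rangle$ defines a homomorphism $\rho_a:\POut(A)\to\Out(F_a)$, and $\rho_a(K)\leq R_a$.

\begin{proposition}\label{kernel}
The map $(\rho_a):K\to\prod_aR_a$ is surjective, and its kernel $L$ is of type F.
\end{proposition}

\begin{proof}
If there is no separating vertex then $K=1$, so suppose there is one.

\emph{Surjectivity.} Let $\alpha\in\Aut(F_a)$ act as $\iota_{g_B}$ on $F_{a,B}$, for each $B\in\mathcal B$ containing $a$. For each block $B\ni a$, let $\Gamma_B$ be spanned by $a$ and the component of $\Gamma\setminus a$ that meets $B$. Then $A$ is the amalgam of the groups $A_{\Gamma_B}$ over $\langle a\rangle$. Define an endomorphism $\hat\alpha$ of $A$ as follows. If $B\in\mathcal B$, it is $\iota_{g_B}$ on $A_{\Gamma_B}$. Otherwise $A_{\Gamma_B}=\langle a\rangle\times F_{a,B}$, and it is $\mathrm{id}\times\alpha$ there.

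Then $\hat\alpha$ restricts to $\mathrm{id}\times\alpha$ on $Z_A(a)$. The same construction for $\alpha^{-1}$, with conjugators $\alpha^{-1}(g_B)^{-1}$, gives an inverse. So $[\hat\alpha]\in K$ and $\rho_a[\hat\alpha]=[\alpha]$. For any other separating vertex $a'$, the group $Z_A(a')$ lies in some $A_{\Gamma_B}$ with $B\in\mathcal B$. Hence $\rho_{a'}[\hat\alpha]=1$.

\emph{The kernel.} For each $a$, a class in $L$ has a representative that fixes $a$ and induces the identity on $Z_A(a)/\langle a\rangle$. Since $F_a$ is centreless, its restriction to $Z_A(a)$ is unique. It sends $f\in F_a$ to $fa^{\lambda_a(f)}$, for some $\lambda_a\in\mathrm{Hom}(F_a,\Z)$. The $\lambda_a$ define a homomorphism from $L$ to a free abelian group of finite rank. It remains to show that its kernel $L_0$ is also free abelian of finite rank.

Let $[\varphi]\in L_0$. Then $\varphi$ acts as some $\iota_{g_a}$ on each $Z_A(a)$, and as some $\iota_{g_B}$ on each $A_B$ with $B\in\mathcal B$. The elements $g_a$ and $g_B$ are unique up to right multiplication by $\langle a\rangle$ and $Z(A_B)$ respectively. For $a\in B$, the element $g_a^{-1}g_B$ centralises $\langle a\rangle\times F_{a,B}$. As $F_{a,B}$ is a non-trivial free factor of $F_a$, it lies in
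$$Z_{a,B}=\langle a\rangle\times Z(F_{a,B}).$$
So the family $(g_a^{-1}g_B)$ has a well defined class in the cokernel of
$$\partial:\bigoplus_a\langle a\rangle\oplus\bigoplus_{B\in\mathcal B}Z(A_B)\to\bigoplus_{a\in B\in\mathcal B}Z_{a,B},\qquad\partial(x_a,y_B)=(y_B-x_a).$$
By \eqref{cocycle}, this defines a homomorphism $L_0\to\operatorname{coker}\partial$. If the class vanishes, we can choose $g_a=g_B$ whenever $a\in B$. Then all these elements agree, by connectedness. Since the groups $Z_A(a)$ and $A_B$ generate $A$, the automorphism $\varphi$ is inner. So $L_0$ embeds in $\operatorname{coker}\partial$.

The cokernel is torsion-free provided that $\partial$ is injective modulo every prime. Suppose $(x_a,y_B)$ is in the kernel modulo some prime, and let $a\in B\in\mathcal B$. If $B$ has at least three vertices, then $Z(A_B)=1$. If $B$ is an edge with label at least 3, then $Z_{a,B}=\langle a\rangle\oplus Z(A_B)$. In both cases $x_a\equiv0$ and $y_B\equiv0$. Otherwise $B=\{a,a'\}$ is labelled 2 and $a'$ is also separating. Then $x_a\equiv y_B\equiv x_{a'}$ in $\langle a\rangle\oplus\langle a'\rangle$, so all three vanish. Every $a$ and every $B$ occurs in such a pair, so the kernel is trivial.
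\end{proof}

\subsection{Free products}\label{secFree}

The last step adapts the argument of Guirardel and Levitt \cite[Section 5]{GL07}. The point needing care is that dihedral factors put torsion into the groups of twists.

\begin{proposition}\label{free}
Let $\Gamma$ be a disconnected two-dimensional defining graph. If $\Out(A_\Lambda)$ is of type VF for each component $\Lambda$, then so is $\Out(A_\Gamma)$.
\end{proposition}

\begin{proof}
Write $A=G_1*\dots*G_n*F$, where the $G_i$ come from the components containing an edge and $F$ is free. By \cite{CV86} we may assume $n\geq1$. Each $G_i$ is freely indecomposable, being generated by non-cyclic groups with non-trivial centre that are chained together by infinite intersections. So the subgroup $\Out^0(A)$ fixing the conjugacy class of each $G_i$ has finite index. Restriction gives an exact sequence
$$1\to R\to\Out^0(A)\to\prod_i\Out(G_i)\to1,$$
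where $R$ is the Fouxe-Rabinovitch group.

Call $G_i$ \emph{dihedral} if it comes from a single edge with label at least 3. A central element of $G_i$ lies in $A_e$ for every edge $e$ of its component. So if $G_i$ is not dihedral, it is centreless or is the product of $\Z$ and a free group. In that case $G_i^k/Z(G_i)$ is of type F for every $k\geq1$. If $G_i$ is dihedral, then
$$(g_j)\mapsto\big((g_jZ(G_i))_j,\ (\hgt(g_j)-\hgt(g_1))_{j>1}\big)$$
embeds $G_i^k/Z(G_i)$ with finite index in $(G_i/Z(G_i))^k\times\Z^{k-1}$. Here $G_i/Z(G_i)$ acts properly and cocompactly on a tree. Thus each group of twists $\mathcal T$ acts properly and cocompactly on a contractible product complex. Its torsion-free finite index subgroups are therefore of type F.

Choose non-trivial finite quotients $Q_i$ of the $G_i$, with characteristic kernels. For $G_i$ dihedral, we require that no non-central element of finite order modulo $Z(G_i)$ becomes central in $Q_i$. This is possible because $G_i/Z(G_i)$ is residually finite and centreless, with finitely many conjugacy classes of torsion elements. Put $\bar A=Q_1*\dots*Q_n*F$. There is an induced homomorphism $\Out^0(A)\to\Out(\bar A)$. As $\bar A$ is virtually free, $\Out(\bar A)$ has a torsion-free finite index subgroup $U$ \cite[Theorem 6.1]{GL07}.

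A non-trivial torsion element of $\mathcal T$ has a coordinate in a dihedral $G_i$ that is non-central and has finite order modulo the centre. Its image in the group of twists $\prod_iQ_i^{n_i}/Z(Q_i)\leq\Out(\bar A)$ is then non-trivial and of finite order, so it is not in $U$.

Choose finite index subgroups $O_i\leq\Out(G_i)$ of type F. Let $O\leq\Out^0(A)$ be the finite index subgroup of classes that act trivially on $H_1(A;\Z/3)$, map into $U$, and restrict into each $O_i$. Each $O\cap\mathcal T$ is torsion-free and of finite index in $\mathcal T$, so it is of type F. By Corollary \ref{FR}, $O\cap R$ is of type F. The quotient $O/(O\cap R)$ has finite index in $\prod_iO_i$. Hence $O$ is of type F.
\end{proof}

\end{document}
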